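\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cN}{\mathcal N}

\title{Bounded density prevents blow-up in two-dimensional\\ viscous heat-conducting gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider strong solutions of the full compressible Navier--Stokes equations for an ideal gas in a bounded planar domain, with large data and possibly with vacuum. For all viscosities with $\mu>0$ and $\lambda+\mu>0$, we prove that a solution can break down in finite time only if its density becomes unbounded. No bound on the temperature or the velocity is assumed. This removes the temperature from the criterion of Fang, Zi and Zhang, and it improves Y.~Wang's criterion in terms of $\|\dv u\|_{L^1_tL^\infty_x}$. We also prove a smoothing estimate, uniform for large times, whose constants depend on the solution only through its mass, its energy and the maximum of its density. At the endpoint $\lambda+\mu=0$ we need one additional integral condition, which is implied by the hypothesis of either earlier criterion.
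\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a smooth, bounded, connected domain, and write $\dot f=f_t+u\cdot\nabla f$. We study
\begin{equation}\label{NS}
\rho_t+\dv(\rho u)=0,\qquad
\rho\dot u+\nabla P=Lu,\qquad
c_v\rho\dot\theta-\kappa\Delta\theta=Q-P\dv u .
\end{equation}
Here $P=R\rho\theta$ and
\[
\mathbb S=\mu(\nabla u+\nabla u^\top)+\lambda(\dv u)I,\qquad
Lu=\dv\mathbb S=\mu\Delta u+(\lambda+\mu)\nabla\dv u,\qquad Q=\mathbb S:\nabla u .
\]
The constants satisfy $R,c_v,\kappa,\mu>0$ and $\lambda+\mu\ge0$. On $\partial\Omega$ we impose $u=0$ and one of the conditions
\[
\text{(D)}\quad\theta=0,\qquad\qquad\text{(N)}\quad\partial_\nu\theta=0 .
\]
Fix $q\in(2,\infty)$. Throughout, the initial data satisfy the boundary conditions and
\begin{equation}\label{data}
\begin{gathered}
0\le\rho_0\in W^{1,q},\qquad u_0\in H^2,\qquad 0\le\theta_0\in H^2,\\
Lu_0-\nabla P|_{t=0}=\sqrt{\rho_0}\,h_1,\qquad
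\kappa\Delta\theta_0+Q|_{t=0}=\sqrt{\rho_0}\,h_2,\qquad h_1,h_2\in L^2 .
\end{gathered}
\end{equation}
The physical condition $\theta_0\ge0$ is not listed in \cite{FZZ}, but we use it. Set
\[
m_0=\int\rho_0,\qquad E_0=\int\rho_0\Big(\frac12|u_0|^2+c_v\theta_0\Big),
\]
where unmarked integrals are over $\Omega$. In case (N) we assume $m_0>0$.

The local theory of Cho and Kim \cite{CK}, stated for (D) in \cite{FZZ} and for (N) in \cite{YW}, gives a unique strong solution on a maximal interval $[0,T^*)$. For every $T<T^*$,
\begin{equation}\label{class}
\begin{gathered}
0\le\rho\in C([0,T];W^{1,q}),\qquad u,\theta\in C([0,T];H^2)\cap L^2(0,T;W^{2,q}),\\
u_t,\theta_t\in L^2(0,T;H^1),\qquad \sqrt\rho\,u_t,\ \sqrt\rho\,\theta_t\in L^\infty(0,T;L^2).
\end{gathered}
\end{equation}

\subsection*{Previous results}

The strongest blow-up criteria we know for this problem are the following two. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

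\begin{thmA}[Fang, Zi and Zhang \cite{FZZ}]
In case {\rm(D)}, if $T^*<\infty$, then
$\sup_{t<T^*}(\|\rho\|_\infty+\|\theta\|_\infty)=\infty$.
\end{thmA}

\begin{thmB}[Y.~Wang \cite{YW}]
In case {\rm(N)}, if $T^*<\infty$, then
$\int_0^{T^*}\|\dv u\|_\infty\,dt=\infty$.
\end{thmB}

Theorem B refines a criterion of Jiang and Ou \cite{JO} in terms of $\|\nabla u\|_{L^1_tL^\infty_x}$. X.~Wang \cite{XW} proved its analogue in the whole plane. In three dimensions there are criteria that combine a density bound with a Serrin norm of the velocity (Huang and Li \cite{HL}), with a bound on the temperature (Wen and Zhu \cite{WZ}), or with an integral norm of the temperature (Jiu, Wang and Ye \cite{JWY}; Feireisl, Wen and Zhu \cite{FWZ}).

For \emph{barotropic} planar flows a density bound alone suffices (Sun and Zhang \cite{SZ}). In that case the density bound also bounds the pressure, and the energy inequality controls $\iint|\nabla u|^2$. For \eqref{NS}, the energy and the density bound directly give only $P\in L^\infty_tL^1_x$, and the energy balance contains no viscous dissipation. To our knowledge, no criterion in terms of the density alone was known for \eqref{NS}.

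\subsection*{New results}

Both theorems hold in case (D) and in case (N). We write $x_\pm=\max(\pm x,0)$.

\begin{thm}\label{main}
Suppose that $T^*<\infty$.
\begin{enumerate}
\item[\rm(i)] If $\lambda+\mu>0$, then
\[
\limsup_{t\uparrow T^*}\|\rho(t)\|_\infty=\infty .
\]
\item[\rm(ii)] If $\lambda+\mu=0$, then
\[
\sup_{t<T^*}\|\rho(t)\|_\infty+\int_0^{T^*}\!\!\int\rho\,(\dv u)_+^2=\infty .
\]
\end{enumerate}
\end{thm}

The main step is the following a priori estimate.

\begin{thm}\label{apriori}
Let $0<T<T^*$ and suppose that $\rho\le M$ on $\Omega\times[0,T]$. If $\lambda+\mu=0$, suppose also that $\int_0^T\!\int\rho(\dv u)_+^2\le\Lambda$. Otherwise put $\Lambda=0$. Then
\[
\|u(T)\|_{W^{1,4}}^2+\|\theta(T)\|_{H^1}^2+\|\sqrt\rho\,\dot u(T)\|_2^2\le C\,(1+T^{-A}).
\]
The constants $C$ and $A$ depend only on $\Omega$, the coefficients, $M$, $E_0$, $\Lambda$ and, in case {\rm(N)}, $m_0$. They are independent of $T$ and of all higher norms of the data.
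\end{thm}

Here $\|\sqrt\rho\,\dot u\|_2^2$ is identified with its continuous representative in time; see Section~\ref{prelim}.

Part (i) of Theorem~\ref{main} removes the temperature from Theorem A. It also improves Theorem B, because
\[
\|\rho(t)\|_\infty\le\|\rho_0\|_\infty\exp\int_0^t\|(\dv u)_-\|_\infty\,ds .
\]
It covers all viscosities that are admissible for a three-dimensional gas, since $3\lambda+2\mu\ge0$ gives $\lambda+\mu\ge\mu/3$.

At the endpoint $\lambda+\mu=0$ we do not obtain a criterion in the density alone. Part (ii) still improves both earlier theorems. Indeed, the kinetic energy balance gives $\mu\iint|\nabla u|^2\le E_0+\iint P\dv u$, and $P\in L^\infty_tL^1_x$ by Lemma~\ref{renorm}. So if $\rho$ is bounded, the integral in (ii) is finite as soon as $P\in L^2_{t,x}$ or $(\dv u)_+\in L^1_tL^\infty_x$.

\subsection*{Method}

The scaling $(\rho,u,\theta)\mapsto(\rho,ku,k^2\theta)(kx,k^2t)$ preserves both $\|\rho\|_\infty$ and the energy in two dimensions. The problem is therefore critical, and we must exclude concentration of a large amount of energy.

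When $\lambda+\mu>0$, the heat source satisfies $Q-P\dv u\ge-b\rho\theta^2$ for a constant $b$. This suggests renormalizing the temperature by
\[
\theta\mapsto\frac{\theta}{1+a(T-t)\theta},
\]
which is the flow of the ODE $y'=-ay^2$ from time $t$ to time $T$. The result is a monotonicity formula whose total dissipation is bounded by the energy (Section~\ref{secmono}). We then show that if the solution is very large at time $T$, each interval $T-t\approx2^{-j}$ in a long range of $j$ dissipates at least $c/j$ (Sections~\ref{secode} and~\ref{seclower}). The divergence of $\sum1/j$ gives Theorem~\ref{apriori}.

The monotonicity formula and this lower bound are the new ingredients. The other tools are known. Time-independent renormalizations of the temperature equation are used in Feireisl's theory \cite{F}, and \eqref{logest} is a version of Moser's logarithmic estimate. Section~\ref{secode} uses Hoff's estimate for $\dot u$ \cite{H}, the velocity decomposition of \cite{SZ,SWZ}, and the treatment of $\int Q\theta_t$ in \cite{FZZ}. Logarithmic inequalities of Brezis--Gallouet--Wainger type were applied to this problem in \cite{YW}. Theorems A and B are used only in the last step of Section~\ref{seccont}.

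\section{Preliminaries}\label{prelim}

In Sections~\ref{prelim}--\ref{seclower} we work on $[0,T]$ under the hypotheses of Theorem~\ref{apriori}. Positive constants $c,C$ depend only on the quantities listed there, and $f\simeq f'$ means $cf'\le f\le Cf'$. Put
\[
g=Q-P\dv u,\qquad G=|\nabla u|^2+\rho\theta^2 .
\]
If $\mathbb D_0$ is the trace-free symmetric part of $\nabla u$, then
\begin{equation}\label{Q}
Q=2\mu|\mathbb D_0|^2+(\lambda+\mu)(\dv u)^2\ge0,\qquad
\int Q\ge\mu\|\nabla u\|_2^2,\qquad Q+P^2+|g|\le CG .
\end{equation}
The middle inequality follows from $\int Q=-\int u\cdot Lu$. Young's inequality gives
\begin{equation}\label{source}
g\ge\tfrac12Q-b\rho\theta^2-r,\qquad r\ge0,\qquad\int_0^T\!\!\int r\le\Lambda .
\end{equation}
If $\lambda+\mu>0$, take $b=R^2M/(2(\lambda+\mu))$ and $r=0$. If $\lambda+\mu=0$, take $b=R^2/4$ and $r=\rho(\dv u)_+^2$. This is the only place where the two cases differ.

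\paragraph{Sobolev inequalities.}
We use Trudinger's inequality \cite{T} in the form
\begin{equation}\label{trud}
\|f\|_p\le C\sqrt p\,\|f\|_{H^1},\qquad 2\le p<\infty,
\end{equation}
with $C$ independent of $p$. For $f\in H^1_0$ in case (D), and for $f\in H^1$ in case (N), we have
\begin{equation}\label{poinc}
\|f\|_{H^1}\le C\Big(\|\nabla f\|_2+\int\rho|f|\Big).
\end{equation}
In case (D) this is Poincar\'e's inequality. In case (N) use in addition $\int\rho=m_0$, which gives $m_0|\bar f|\le\int\rho|f|+M\|f-\bar f\|_1$ for the mean value $\bar f$.

\paragraph{The Lam\'e system.}
Write $u=v+w$, where $Lv=\nabla P$, $Lw=\rho\dot u$, and $v=w=0$ on $\partial\Omega$. For $1<p<\infty$,
\begin{equation}\label{lame}
\|\nabla v\|_p\le C_p\|P\|_p,\qquad
\|v\|_{W^{2,p}}\le C_p\|\nabla P\|_p,\qquad
\|w\|_{W^{2,p}}\le C_p\|\rho\dot u\|_p .
\end{equation}
The BMO estimate for $L$ and a logarithmic Sobolev inequality give
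\begin{equation}\label{bmo}
\|\nabla v\|_\infty\le C_q\big(1+\|P\|_\infty\log(e+\|v\|_{W^{2,q}})\big).
\end{equation}
For these estimates see \cite{SZ,SWZ} and \cite[Section 2]{FZZ}.

\paragraph{Material derivatives.}
We use the identities
\[
\frac d{dt}\int f=\int(\dot f+f\dv u),\qquad
\frac d{dt}\int\rho f=\int\rho\dot f,
\]
\[
(\partial_if)^{\displaystyle\cdot}=\partial_i\dot f-\partial_iu\cdot\nabla f,\qquad
\dot P=R\rho\dot\theta-P\dv u .
\]
For a vector field $V\in L^2_tH^1_x\cap H^1_tL^2_x$, expanding $\partial_j\partial_k(u^kV^j)$ in two ways gives, in distributions,
\begin{equation}\label{comm}
\partial_t\dv V+\dv(u\dv V)=\dv\big(\dot V+V\dv u-(V\cdot\nabla)u\big).
\end{equation}

Suppose that $\xi\in L^2(0,T;H^1_0)$ and $\partial_t(\rho\xi)+\dv(\rho u\xi)=h\in L^2(0,T;H^{-1})$. Then $\int\rho\xi^2$ has an absolutely continuous representative, and
\begin{equation}\label{chain}
\frac12\frac d{dt}\int\rho\xi^2=\langle h,\xi\rangle .
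\end{equation}
To see this, let $\xi_\varepsilon$ be a mollification of $\xi$ in time. Since $\rho\in C^1([0,T];L^q)$, Friedrichs' commutator lemma gives $\partial_t(\rho\xi_\varepsilon)\to\partial_t(\rho\xi)$ in $L^2_{\rm loc}(0,T;H^{-1})$. Now pass to the limit in
$\frac d{dt}\int\rho\xi_\varepsilon^2=2\langle\partial_t(\rho\xi_\varepsilon),\xi_\varepsilon\rangle-\int\rho_t\xi_\varepsilon^2$
and use the continuity equation.

By \eqref{class} and $u|_{\partial\Omega}=0$, we have $\dot u\in L^2(0,T;H_0^1)$. In case (D) the same is true of $\dot\theta$. Inequalities at a fixed time are understood for almost every $t$. They extend to every $t$ when both sides are continuous.

\paragraph{Nonnegativity of the temperature.}
Testing the temperature equation with $-\theta_-$ and using $Q\ge0$ gives
\[
\frac{c_v}2\frac d{dt}\int\rho\theta_-^2+\kappa\|\nabla\theta_-\|_2^2\le R\|\dv u\|_\infty\int\rho\theta_-^2 .
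\]
By \eqref{class}, Gronwall's inequality and \eqref{poinc}, we get $\theta\ge0$.

\section{The monotonicity formula}\label{secmono}

For $\sigma>0$ define
\[
D_\sigma(t)=\int\frac{Q+\rho\theta^2}{(1+\sigma\theta)^2}+\int\frac{\sigma|\nabla\theta|^2}{(1+\sigma\theta)^3},
\qquad
B_\sigma(t)=\|\nabla\log(1+\sigma\theta)\|_2^2 .
\]
Note that $B_\sigma$ is nondecreasing in $\sigma$. Fix $a=1+(b+1)/c_v$.

\begin{lem}\label{renorm}
On $[0,T]$ we have $\int\rho(\frac12|u|^2+c_v\theta)\le E_0$. Moreover,
\begin{equation}\label{mono}
\int_0^TD_{a(T-t)}(t)\,dt\le C,
\end{equation}
and for every constant $\sigma>0$ and every interval $I\subset[0,T]$,
\begin{equation}\label{logest}
\int_IB_\sigma(t)\,dt\le C(\sigma+|I|).
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi(\theta,t)$ be smooth for $\theta\ge0$, with $\Phi_\theta(0,t)=0$. Test the momentum equation with $u$ and the temperature equation with $\Phi_\theta$. There is no boundary term in either case (D) or case (N). Adding the results gives
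\begin{equation}\label{identity}
\frac d{dt}\int\rho\Big(\frac{|u|^2}2+c_v\Phi\Big)
+\kappa\int\Phi_{\theta\theta}|\nabla\theta|^2+\int(1-\Phi_\theta)g=c_v\int\rho\,\Phi_t .
\end{equation}
First take $\Phi=\theta-\theta/(1+\sigma\theta)$, with $\sigma=\sigma(t)\ge0$. Then $0\le\Phi\le\theta$, and \eqref{identity} reads
\begin{equation}\label{monoid}
\frac d{dt}\int\rho\Big(\frac{|u|^2}2+\frac{c_v\sigma\theta^2}{1+\sigma\theta}\Big)
+2\kappa\int\frac{\sigma|\nabla\theta|^2}{(1+\sigma\theta)^3}
+\int\frac{g-c_v\sigma'\rho\theta^2}{(1+\sigma\theta)^2}=0 .
\end{equation}
For constant $\sigma$, the last integrand is at least $-RM\sigma^{-1}|\dv u|$. Integrating in time and letting $\sigma\to\infty$ proves the energy bound.

For $\sigma=a(T-t)$, inequality \eqref{source} gives
\[
g-c_v\sigma'\rho\theta^2\ge\tfrac12Q+\rho\theta^2-r .
\]
Integrating \eqref{monoid} over $[0,T]$ yields $c\int_0^TD_{a(T-t)}\,dt\le E_0+\Lambda$. This proves \eqref{mono}.

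Finally, take $\Phi=\theta-\sigma^{-1}\log(1+\sigma\theta)$ with constant $\sigma$. Again $0\le\Phi\le\theta$. By \eqref{identity} and \eqref{source},
\[
\frac d{dt}\int\rho\Big(\frac{|u|^2}2+c_v\Phi\Big)+\frac\kappa\sigma B_\sigma
=-\int\frac g{1+\sigma\theta}\le\frac b\sigma\int\rho\theta+\int r .
\]
Hence $\kappa\int_IB_\sigma\le\sigma(E_0+\Lambda)+bE_0|I|/c_v$.
\end{proof}

\section{A differential inequality}\label{secode}

We next bound the rate at which the solution can grow. The exact power of the logarithm matters for the final summation. Define
\[
Y=e+\int G,\qquad
X=\int\big(\rho|\dot u|^2+|\nabla\theta|^2\big),\qquad
Z=\int\big(|\nabla\dot u|^2+\rho\dot\theta^2\big),
\]
\[
N=X+Y^2\log Y,\qquad \ell=\log N,\qquad \Gamma=Y\ell N .
\]
Then $Y^2\le N$ and $\ell\ge2$. Since $\ell=\log(N/Y^2)+2\log Y$ and $\log x\le\varepsilon x+\log(1/\varepsilon)$, we have for every $\varepsilon\in(0,1)$
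\begin{equation}\label{elem}
Y^2\ell\le\varepsilon N+C_\varepsilon Y^2\log Y,
\qquad\text{and in particular}\qquad Y^2\ell\le CN .
\end{equation}

\begin{lem}\label{static}
We have
\begin{gather}
\|\theta\|_{H^1}^2+\|G\|_2\le CN,\label{crude}\\
\int\theta^2G+\int G^2+\|u\cdot\nabla\theta\|_2^2\le C\Gamma .\label{sharp}
\end{gather}
\end{lem}

\begin{proof}
The bound on $\|\theta\|_{H^1}$ follows from \eqref{poinc} and the energy bound. By \eqref{lame},
\[
\|\nabla w\|_2\le\|\nabla u\|_2+C\|P\|_2\le CY^{1/2},\qquad \|w\|_{H^2}\le CX^{1/2}.
\]
Ladyzhenskaya's inequality gives $\|\nabla w\|_4^4\le CYX$. Also $\|\nabla v\|_4^4\le C\int\rho\theta^4$. Therefore
\begin{equation}\label{G2}
\int G^2\le C\int\rho\theta^4+CYX .
\end{equation}
The right side is at most $CN^2$, which proves \eqref{crude}.

By H\"older's inequality, \eqref{trud}, \eqref{crude} and $N^{1/\ell}=e$,
\[
\int\theta^2G\le\|\theta\|_{2\ell}^2\,\|G\|_{\ell/(\ell-1)}
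\le C\ell N\,\|G\|_1^{1-2/\ell}\|G\|_2^{2/\ell}\le C\ell NY .
\]
Since $\rho\theta^4\le\theta^2G$, inequality \eqref{G2} now gives $\int G^2\le C\Gamma$.

Extend $u$ by zero and compare $u(x)$ with its average over the disc of radius $1/N$ centered at $x$. The inequalities of H\"older and Morrey, followed by \eqref{trud} and \eqref{crude}, give
\[
\|u\|_\infty\le CN^{2/\ell}\|u\|_\ell+CN^{-1/2}\|\nabla u\|_4\le C(Y\ell)^{1/2}.
\]
Thus $\|u\cdot\nabla\theta\|_2^2\le CY\ell X\le C\Gamma$.
\end{proof}

\begin{lem}\label{ode}
There is an absolutely continuous function $\cN$ on $[0,T]$ such that $N\le\cN\le CN$ and
\begin{equation}\label{odeN}
\cN'+cZ+c\,\frac{N^2}Y\le C\Gamma .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the acceleration.}
Apply \eqref{comm} to the rows of $\mathbb S-PI$, whose divergence is $\rho\dot u$. This gives
\[
\partial_t(\rho\dot u)+\partial_k(\rho u^k\dot u)=L\dot u+\dv\mathbb F,
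\]
where
\[
|\mathbb F|\le C\big(\rho|\dot\theta|+|\nabla u|^2+P|\nabla u|\big)\le C\big(\sqrt\rho\,|\dot\theta|+G\big).
\]
By \eqref{chain}, Young's inequality and \eqref{sharp},
\begin{equation}\label{s1}
\frac d{dt}\int\rho|\dot u|^2+\mu\|\nabla\dot u\|_2^2\le C_1\int\rho\dot\theta^2+C\Gamma .
\end{equation}

\emph{Step 2: the temperature gradient.}
Test the temperature equation with $\theta_t=\dot\theta-u\cdot\nabla\theta$, and use
\[
\int Q\dot\theta=\frac d{dt}\int Q\theta-\int\theta(\dot Q+Q\dv u).
\]
We obtain
\begin{multline*}
\frac d{dt}\int\Big(\frac\kappa2|\nabla\theta|^2-Q\theta\Big)+c_v\int\rho\dot\theta^2\\
=\int(c_v\rho\dot\theta-g)\,u\cdot\nabla\theta-\int P\dot\theta\dv u-\int\theta(\dot Q+Q\dv u).
\end{multline*}
We have $|\dot Q+Q\dv u|\le C|\nabla u|(|\nabla\dot u|+G)$. Hence the right side is at most
\[
C\big(\|u\cdot\nabla\theta\|_2+\|\theta\nabla u\|_2\big)\big(Z^{1/2}+\|G\|_2\big).
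\]
By \eqref{sharp},
\begin{equation}\label{s2}
\frac d{dt}\int\Big(\frac\kappa2|\nabla\theta|^2-Q\theta\Big)+c_v\int\rho\dot\theta^2\le C(\Gamma Z)^{1/2}+C\Gamma .
\end{equation}

\emph{Step 3: the lower-order term.}
Direct differentiation gives
\[
|Y'|\le C\int\big(|\nabla u||\nabla\dot u|+|\nabla u|^3+\rho\theta|\dot\theta|\big)\le CY^{1/2}\big(Z^{1/2}+\Gamma^{1/2}\big).
\]
By \eqref{elem}, $Y^3\ell^2\le C\Gamma$. Therefore
\begin{equation}\label{s3}
|(Y^2\log Y)'|\le CY\ell\,|Y'|\le C(\Gamma Z)^{1/2}+C\Gamma .
\end{equation}

\emph{Step 4: the functional.}
By the Cauchy--Schwarz inequality, \eqref{sharp} and \eqref{elem},
\begin{equation}\label{Gtheta}
\int G\theta\le C(Y\Gamma)^{1/2}=C(Y^2\ell N)^{1/2}\le\varepsilon N+C_\varepsilon Y^2\log Y .
\end{equation}
Since $0\le Q\le CG$, for a sufficiently large constant $K_0$ the function
\[
\cN_0=\frac{c_v}{2C_1}\int\rho|\dot u|^2+\int\Big(\frac\kappa2|\nabla\theta|^2-Q\theta\Big)+K_0Y^2\log Y
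\]
satisfies $\cN_0\simeq N$. Let $\cN$ be a constant multiple of $\cN_0$ with $\cN\ge N$. Combining \eqref{s1}, \eqref{s2} and \eqref{s3}, and absorbing $(\Gamma Z)^{1/2}$ by Young's inequality, we get
\begin{equation}\label{s4}
\cN'+cZ\le C\Gamma .
\end{equation}

\emph{Step 5: a lower bound for $Z$.}
Test the momentum equation with $\dot u$ and the temperature equation with $\theta$. Using the first inequality in \eqref{Gtheta}, we find
\begin{align*}
\int\rho|\dot u|^2&=-\int(\mathbb S-PI):\nabla\dot u\le C(YZ)^{1/2},\\
\kappa\|\nabla\theta\|_2^2&=-c_v\int\rho\theta\dot\theta+\int g\theta\le C(YZ)^{1/2}+C(Y\Gamma)^{1/2}.
\end{align*}
Also $Y^2\log Y\le\min(Y^2\ell,N)\le(Y\Gamma)^{1/2}$. Adding these three bounds gives $N^2/Y\le C(Z+\Gamma)$. Together with \eqref{s4}, this proves \eqref{odeN}.
\end{proof}

Define
\[
W=(\cN\log\cN)^{-1/2},\qquad \beta=\Big(\frac N{Y^2\ell}\Big)^{1/2}.
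\]
The next statement shows that $W$ is a time scale on which the solution cannot grow much.

\begin{cor}\label{corW}
For $0\le t\le T$,
\begin{equation}\label{W}
W(t)+c\int_t^T\beta\,dt'\le W(T)+C(T-t).
\end{equation}
\end{cor}

\begin{proof}
We have $W'=-\omega\cN'$, where
\[
\omega=\frac{1+\log\cN}{2(\cN\log\cN)^{3/2}}\simeq N^{-3/2}\ell^{-1/2}.
\]
So \eqref{odeN} gives $W'\ge c\beta-C/\beta$. By \eqref{elem}, $1/\beta\le C$. Integrating $W'\ge c\beta-C$ over $[t,T]$ proves \eqref{W}.
\end{proof}

\section{Proof of Theorem~\ref{apriori}}\label{seclower}

The weights in $D_\sigma$ are small where $\sigma\theta$ is large, so a large solution might hide its dissipation in that region. The following lemma excludes this. If $D_\sigma$ is small, Trudinger's inequality makes the hot region too small to carry a substantial part of $Y$.

\begin{lem}\label{lower}
For every $K\ge1$ there are $\eta\in(0,1)$ and $\sigma_0\in(0,e^{-2})$ with the following property. For almost every $t$ and every $\sigma\in(0,\sigma_0]$, the conditions
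\begin{equation}\label{good}
W(t)\le K\sigma,\qquad\beta(t)\le K,\qquad B_\sigma(t)\le K
\end{equation}
imply
\[
D_\sigma(t)\ge\frac{\eta}{\sigma\log(1/\sigma)} .
\]
The numbers $\eta$ and $\sigma_0$ depend only on $K$ and on the quantities listed in Theorem~\ref{apriori}.
\end{lem}

\begin{proof}
In this proof constants may depend on $K$, but not on $\eta$ or $\sigma$. Put $n=\log(1/\sigma)\ge2$.

\emph{Step 1: a lower bound for $Y$.}
The condition $\beta\le K$ says that $N\le K^2Y^2\ell$. Since $\ell\le3N^{1/3}$, it follows that $N\le CY^3$. Hence $\ell\le C\log Y$ and, by \eqref{crude}, $\|G\|_2\le CY^3$. Moreover,
\[
\frac1{K\sigma}\le\frac1W\le C(N\ell)^{1/2}\le CY\ell\le CY\log Y .
\]
Either $Y\ge1/\sigma$ or $\log Y\le n$. In both cases
\begin{equation}\label{Ylow}
Y\ge\frac{c_1}{\sigma n}.
\end{equation}

\emph{Step 2: splitting by temperature.}
By \eqref{Q}, $Y\le e+C\int(Q+\rho\theta^2)$. For $z\ge1$, split this integral according to whether $1+\sigma\theta\le z$. On the set where $1+\sigma\theta>z$, use the Cauchy--Schwarz inequality and $\|G\|_2\le CY^3$. This gives
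\begin{equation}\label{split}
Y\le e+Cz^2D_\sigma+CY^3\,\big|\{1+\sigma\theta>z\}\big|^{1/2}.
\end{equation}
From now on suppose, for a contradiction, that $D_\sigma<\eta/(\sigma n)$.

\emph{Step 3: a polynomial upper bound for $Y$.}
Let $\psi=\log(1+\sigma\theta)$, which vanishes on $\partial\Omega$ in case (D). We have $\|\nabla\psi\|_2^2\le K$ and $\int\rho\psi\le\sigma\int\rho\theta\le C$. So $\|\psi\|_{H^1}\le C$ by \eqref{poinc}. Expanding the exponential and using \eqref{trud}, we obtain
\[
\int(1+\sigma\theta)^{24}=\int e^{24\psi}\le C+\sum_{j\ge2}\frac{(C\sqrt j)^j}{j!}\le C .
\]
Take $z=Y^{1/4}$ in \eqref{split}. The set there has measure at most $CY^{-6}$, so $Y\le C+CY^{1/2}/\sigma$. Therefore
\begin{equation}\label{Yup}
Y\le C\sigma^{-2}.
\end{equation}

\emph{Step 4: the hot region is negligible.}
Let $\phi=\sigma\theta/(1+\sigma\theta)$, which also vanishes on $\partial\Omega$ in case (D). Then
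\[
\|\nabla\phi\|_2^2=\int\frac{\sigma^2|\nabla\theta|^2}{(1+\sigma\theta)^4}\le\sigma D_\sigma\le\frac\eta n,
\qquad\int\rho\phi\le C\sigma .
\]
Assume that $\sigma^2n\le\eta$. Then \eqref{poinc} gives $\|\phi\|_{H^1}^2\le C\eta/n$, and \eqref{trud} with $p=n$ gives $\|\phi\|_n\le C_2\sqrt\eta$. If $2C_2\sqrt\eta\le e^{-12}$, then
\[
\big|\{1+\sigma\theta>2\}\big|=\big|\{\phi>\tfrac12\}\big|\le(2C_2\sqrt\eta)^n\le e^{-12n}=\sigma^{12}.
\]
Now take $z=2$ in \eqref{split}. By \eqref{Yup} the last term is bounded by a constant, so
\begin{equation}\label{Yfinal}
Y\le C_3+\frac{C_3\eta}{\sigma n}.
\end{equation}

Choose $\eta\in(0,1)$ so that $2C_2\sqrt\eta\le e^{-12}$ and $C_3\eta\le c_1/2$. Then choose $\sigma_0$ so that $\sigma^2n\le\eta$ and $C_3\sigma n<c_1/2$ for all $\sigma\le\sigma_0$. With these choices \eqref{Yfinal} contradicts \eqref{Ylow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{apriori}]
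Let $\sigma(t)=a(T-t)$. Suppose that $W(T)\le s\le T/2$, and put $I_s=(T-2s,T-s)$. On $I_s$ we have $s\le\sigma(t)\le2as$. Corollary~\ref{corW} and \eqref{logest} give
\[
\sup_{I_s}W\le Cs,\qquad
\int_{I_s}\beta\,dt\le Cs,\qquad
\int_{I_s}B_{\sigma(t)}(t)\,dt\le\int_{I_s}B_{2as}(t)\,dt\le Cs .
\]
By Chebyshev's inequality there is a constant $K$, independent of $s$ and $T$, such that \eqref{good} holds with $\sigma=\sigma(t)$ on a subset of $I_s$ of measure at least $s/2$. Let $\eta$ and $\sigma_0$ be given by Lemma~\ref{lower} for this $K$, and put
\[
s_0=\min\Big(\frac T2,\frac{\sigma_0}{2a}\Big).
\]
We conclude that
\begin{equation}\label{dyadic}
\int_{I_s}D_{\sigma(t)}(t)\,dt\ge\frac\eta{4a\log(1/s)}\qquad\text{whenever }W(T)\le s\le s_0 .
\end{equation}

Let $j_0\ge1$ be the least integer with $2^{-j_0}\le s_0$. Suppose that $J\ge j_0$ is an integer with $W(T)\le2^{-J}$. The intervals $I_{2^{-j}}$, $j_0\le j\le J$, are disjoint subsets of $(0,T)$. By \eqref{dyadic} and \eqref{mono},
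\[
\log\frac{J}{j_0}\le\sum_{j=j_0}^J\frac1j\le C\int_0^TD_{\sigma(t)}(t)\,dt\le C_4 .
\]
Fix an integer $A_0>e^{C_4}$. The last inequality fails for $J=A_0j_0$. Hence
\[
W(T)>2^{-A_0j_0}\ge(s_0/2)^{A_0}\ge c\min(1,T)^{A_0}.
\]
It follows that
\begin{equation}\label{Nbound}
N(T)\le W(T)^{-2}\le C(1+T^{-2A_0}).
\end{equation}
Together with \eqref{crude} and $\|\nabla u\|_4^2\le\|G\|_2$, this proves the theorem with $A=2A_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{seccont}

Suppose that $T^*<\infty$ and that the conclusion fails. Then the hypotheses of Theorem~\ref{apriori} hold for all $T<T^*$ with the same $M$ and $\Lambda$. From now on constants may also depend on the solution, on $q$ and on $T^*$.

The function $N$ is bounded on $[0,T^*/2]$ by \eqref{class}, and on $[T^*/2,T^*)$ by \eqref{Nbound}. Integrating \eqref{odeN} and using \eqref{crude}, we get
\begin{equation}\label{final}
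\sup_{t<T^*}\big(\|\theta\|_{H^1}+\|G\|_2\big)+\int_0^{T^*}Z\,dt<\infty .
\end{equation}
Elliptic regularity for $\kappa\Delta\theta=c_v\rho\dot\theta-g$ then gives
\begin{equation}\label{H2}
\|\theta\|_{H^2}\le C\big(1+\|\sqrt\rho\,\dot\theta\|_2\big).
\end{equation}
In particular $\theta\in L^2(0,T^*;H^2)$. The remaining steps follow \cite{FZZ,SWZ}.

\paragraph{Case (D).}
Apply $\partial_t+\dv(u\,\cdot)$ to the temperature equation, using \eqref{comm} with $V=\nabla\theta$. This gives
\[
c_v\big[\partial_t(\rho\dot\theta)+\dv(\rho u\dot\theta)\big]=\kappa\Delta\dot\theta+\dv F+h,\qquad h=\dot g+g\dv u,
\]
where
\[
|F|\le C|\nabla u||\nabla\theta|,\qquad
|h|\le CG^{1/2}\big(|\nabla\dot u|+\sqrt\rho\,|\dot\theta|+G\big).
\]
By \eqref{final}, \eqref{H2} and the embedding $L^{4/3}\subset H^{-1}$,
\[
\|F\|_2+\|h\|_{H^{-1}}\le C\|G\|_2^{1/2}\big(\|\nabla\theta\|_4+Z^{1/2}+\|G\|_2\big)\le C(1+Z^{1/2}).
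\]
Now \eqref{chain} with $\xi=\dot\theta$ yields
\[
c_v\frac d{dt}\int\rho\dot\theta^2+\kappa\|\nabla\dot\theta\|_2^2\le C(1+Z).
\]
So $\|\sqrt\rho\,\dot\theta\|_2$ is bounded on $[0,T^*)$. By \eqref{H2}, so is $\|\theta\|_\infty$. This contradicts Theorem A.

\paragraph{Case (N).}
Put $y=e+\|\nabla\rho\|_q$ and $k=e+\|\nabla\dot u\|_2+\|\theta\|_{H^2}$. By \eqref{final} and \eqref{H2}, $k\in L^2(0,T^*)$. Sobolev's inequality and \eqref{lame} give
\[
\|P\|_\infty\le Ck,\qquad\|w\|_{W^{2,q}}\le Ck,\qquad\|v\|_{W^{2,q}}\le Cky .
\]
Hence, by \eqref{bmo},
\[
\|\nabla u\|_\infty\le Ck\log(e+Cky)\le Ck^2\log y .
\]
The standard gradient estimate for the continuity equation gives
\[
y'\le C\|\nabla u\|_\infty\,y+C\|\nabla^2u\|_q\le Ck^2\,y\log y .
\]
Thus $\log\log y$ is bounded on $[0,T^*)$. Consequently $\int_0^{T^*}\|\nabla u\|_\infty\,dt<\infty$, which contradicts Theorem B.

This proves Theorem~\ref{main}. \qed

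\end{document}
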